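\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\allowdisplaybreaks

\title[Inverse source problems with initial or final data]
{Carleman estimate for the Navier-Stokes equations and inverse source problems with initial or final data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Carleman estimate for linearized Navier-Stokes equations which is uniform on short time intervals. We use it to determine a divergence-free source from Cauchy data on an arbitrary subboundary and the velocity at one moment $t_0$, for every $t_0\in[0,T]$. If the dependence on time is of Gevrey order at most $2$, then uniqueness holds at both ends of the interval, with H\"older stability for $t_0=T$ and stability of logarithmic type for $t_0=0$. For every order larger than $2$, uniqueness fails at both ends.
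\end{abstract}

\section{Introduction}

Let $\Om\subset\R^3$ be a smooth bounded domain and $Q=\Om\times(0,T)$. We fix a non-empty relatively open set $\Gamma\subset\pa\Om$ and a subdomain $\Om_0$ with $\overline{\Om_0}\subset\Om\cup\Gamma$. Our system is
\[
\pa_tv-\Delta v+(A\cdot\nabla)v+(v\cdot\nabla)B+\nabla p=F,\qquad \dv v=0\quad\mbox{in }Q, \tag{1.1}
\]
where $A,B,F$ depend on $(x,t)$. No boundary condition is imposed, and $p$ is not observed. We study two problems.

\step{Continuation of solution.} {\it For $F=0$, estimate $v$ in $\Om_0$ by Cauchy data on $\Gamma\times(0,T)$.}

\step{Inverse source problem.} {\it For given $t_0\in[0,T]$, estimate $F(\cdot,t_0)$ in $\Om_0$ by these Cauchy data and $v(\cdot,t_0)$.}
\medskip

Imanuvilov, Lorenzi and Yamamoto \cite{ILY} proved H\"older stability for both problems. For the second they use the method of Bukhgeim and Klibanov \cite{BK}, which requires $0<t_0<T$. The same restriction appears in the Lipschitz estimates of Choulli, Imanuvilov, Puel and Yamamoto \cite{CIPY} and Imanuvilov and Yamamoto \cite{IY1}. The case $t_0=0$ is described in \cite[Section 5.1]{ILY} as a long-standing open problem, also for a single parabolic equation; see \cite[Section 4.2]{IY1} as well.

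The closest results for $t_0\in\{0,T\}$ concern a single equation with time-independent coefficients. Klibanov \cite{K1} and Imanuvilov and Yamamoto \cite{IY2} determine a potential for $t_0=0$ from data on a large subboundary, and \cite{IY3} allows any subboundary for very smooth initial values. Moreover \cite{IY2} proves Lipschitz stability for a potential when $t_0=T$, and uniqueness for sources $\mu(t)f(x)$ when $t_0=0$. Klibanov \cite{K2} considers another problem, with data at both $t=0$ and $t=T$. As for the continuation, we refer to Bellassoued, Imanuvilov and Yamamoto \cite{BIY} and Lin and Wang \cite{LW}.

This article improves \cite{ILY} in the following ways.
\begin{itemize}
\item The continuation is H\"older stable up to $t=T$, with an exponent independent of the distance from $t=0$.
\item The inverse source theorem extends to $t_0=0$ and $t_0=T$, for arbitrary $\Gamma$, when $A,B,F$ are of Gevrey order at most $2$ in time.
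\item The order $2$ is sharp. In particular, the open problem has a negative answer for sources $R(x,t)f(x)$ with $R\in C^\infty$.
\end{itemize}

We begin with the Carleman estimate. We write $z=\rot v$ and
\[
Yv=(v,\nabla v,\nabla z),\qquad Zv=(Yv,\Delta z),
\]
\[
D(v;I)=\|Yv\|_{L^2(\Gamma\times I)}+\|\pa_tz\|_{L^2(\Gamma\times I)} .
\]
As in \cite{CIPY,ILY}, we eliminate $p$ by taking $\rot$:
\[
\pa_tz-\Delta z+K\,Yv=\rot F,\qquad \Delta v=-\rot z. \tag{1.2}
\]
The entries of the matrix $K(x,t)$ are linear combinations of those of $A,\nabla A,\nabla B,\nabla^2B$. More generally we consider, on an interval $I$,
\[
\left\{\begin{array}{l}
v,z\in L^2(I;H^2(\Om)),\quad \pa_tz\in L^2(\Om\times I),\quad \dv v=0,\\[2pt]
|\pa_tz-\Delta z|\le K_0|Yv|+g,\quad 0\le g\in L^2(\Om\times I).
\end{array}\right. \tag{1.3}
\]
Here $v$ may be a finite {\it family} of vector fields. Operators then act on each member, and $|\cdot|$ is the Euclidean norm of the whole family.

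A {\it weight} consists of $\va\in C^\infty(\R^3)$, a compact set $S$ and a number $\gamma_0>0$ such that, for some smooth function $\mu$, the Hessian $\va''$ satisfies
\[
4\va''+\mu\,\mathrm{Id}>0,\qquad 4\va''\nabla\va\cdot\nabla\va>\mu|\nabla\va|^2\quad\mbox{on }S. \tag{1.4}
\]
We call it {\it adapted} to $(\Om,\Gamma)$ if
\[
\va\le0\ \mbox{ on }\overline\Om,\qquad \va<-\gamma_0\ \mbox{ on }(\pa\Om\setminus\Gamma)\cup(\overline\Om\setminus S). \tag{1.5}
\]
Put $\Om(\gamma)=\{x\in\Om;\ \va(x)>-\gamma\}$. There is always an adapted weight with $\Om_0\subset\Om(\kappa)$ for some $\kappa\in(0,\gamma_0)$; see Section 2.

\begin{theorem}[Carleman estimate]
Fix an adapted weight and $\gamma\in(0,\gamma_0)$. Let $0<\delta\le1$, $I=(\tau-\delta,\tau+\delta)$ and
\[
\Phi(x,t)=s\va(x)-4\gamma s(t-\tau)^2/\delta^2 .
\]
Then every family satisfying (1.3) obeys
\begin{align*}
&s\int_{\Om(\gamma)}|z(x,\tau)|^2e^{2s\va}dx+s\int_{\Om\times I}|Yv|^2e^{2\Phi}dxdt\\
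&\quad\le C\int_{\Om(\gamma_0)\times I}g^2e^{2\Phi}dxdt
+Cs^5\bigl(D(v;I)^2+e^{-2\gamma s}\|Yv\|^2_{L^2(\Om\times I)}\bigr)
\end{align*}
for all $s\ge s_0/\delta$. The constants $C,s_0\ge1$ depend only on the weight, $\gamma$ and $K_0$.
\end{theorem}

It is essential for us that the constants depend neither on $\delta$ nor on the size of the family. A threshold of the form $s\ge s_0/\delta$ is familiar from the control of the heat equation (Fern\'andez-Cara and Zuazua \cite{FZ}).

\begin{theorem}[continuation of solution]
Let $A\in L^\infty(0,T;W^{1,\infty}(\Om))$ and $B\in L^\infty(0,T;W^{2,\infty}(\Om))$. Let $v$ have the regularity in (1.3) and solve (1.1) with $F=0$. Put $D=D(v;(0,T))$, and let $M\ge D+\|Yv\|_{L^2(Q)}$. Then
\[
\|Zv\|_{L^2(\Om_0\times(\ep,T))}+\|\pa_tz\|_{L^2(\Om_0\times(\ep,T))}\le e^{C/\ep}D^\theta M^{1-\theta}
\]
for $0<\ep<\min\{1,T\}$, where $C>0$ and $\theta\in(0,1)$ are independent of $v,M,\ep$.
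\end{theorem}

For a single parabolic equation, H\"older estimates at the final time are known; see Escauriaza, Fern\'andez and Vessella \cite{EFV}.

We turn to the inverse source problem. Put $f=F(\cdot,t_0)$ and $[f]=|f|+|\nabla f|$. We assume
\[
\left\{\begin{array}{l}
v,z\in H^1(0,T;H^2(\Om)),\quad f\in H^1(\Om),\quad \dv f=0,\\[2pt]
F\in C([0,T];L^2(\Om)),\quad \rot F\in H^1(0,T;L^2(\Om)).
\end{array}\right. \tag{1.6}
\]
For constants $K_0,\Lambda>0$ and $\sigma\ge1$, we consider the condition
\[
\left\{\begin{array}{l}
\|\pa_t^kA(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|\pa_t^kB(\cdot,t)\|_{W^{2,\infty}(\Om)}\le K_0\Lambda^k(k!)^\sigma,\\[2pt]
|\pa_t^k\rot F(x,t)|\le K_0\Lambda^k(k!)^\sigma[f](x),\qquad (x,t)\in Q.
\end{array}\right. \tag{1.7}
\]
For $k=0,1,2$, the second line is the hypothesis on $F$ in \cite[Theorem 3 (ii)]{ILY}. Let $\|f\|_\Gamma$ be the least $H^1(\Om)$-norm of a field which equals $f$ on $\Gamma$. Our data and a priori bound are
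\begin{align*}
D&=D(v;(0,T))+\|Zv(\cdot,t_0)\|_{L^2(\Om)}+\|f\|_\Gamma,\\
M&\ge D+\|v\|_{H^1(0,T;H^2(\Om))}+\|z\|_{H^1(0,T;H^2(\Om))}+\|f\|_{H^1(\Om)} .
\end{align*}
The term $\|f\|_\Gamma$ vanishes under the assumptions of \cite{ILY}. It cannot be omitted, as $v=0$, $F=\nabla p$ with harmonic $p$ shows. Finally, $\ell_n$ denotes the $n$-th iterate of $\ell_1(y)=\log(2+y)$.

\begin{theorem}[inverse source problem]
Assume (1.1) and (1.6).

{\rm(i)} Let $0<t_0<T$ and let (1.7) hold for $k=0,1$. Put $D_1=D+D(\pa_tv;(0,T))$, and let $M_1\ge D_1+\|Yv\|_{H^1(0,T;L^2(\Om))}+\|f\|_{H^1(\Om)}$. Then
\[
\|f\|_{H^1(\Om_0)}\le CD_1^\theta M_1^{1-\theta},
\]
where $\theta$ depends only on $\Om,\Gamma,\Om_0$.

{\rm(ii)} Let $t_0=T$ and let (1.7) hold for all $k\ge0$ with $\sigma\le2$. Then
\[
\|f\|_{H^1(\Om_0)}\le CD^\theta M^{1-\theta}.
\]

{\rm(iii)} Let $t_0=0$ and let (1.7) hold for all $k\ge0$ with $\sigma\le2$. Then
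\[
\|f\|_{H^1(\Om_0)}\le CM\,\ell_n(M/D)^{-\theta}
\]
for some $n$, and $n=1$ if $\sigma<2$.

The constants $C>0$, $\theta\in(0,1)$ and $n$ depend only on $\Om$, $\Gamma$, $\Om_0$, $T$, $t_0$, $K_0$, $\Lambda$, $\sigma$. In particular, in {\rm(ii)} and {\rm(iii)}, $D=0$ implies $f=0$ in $\Om$.
\end{theorem}

Part (i) is a modest refinement of Theorem 3 (ii) and Proposition 1 of \cite{ILY}. It needs one time derivative less than the former and, unlike the latter, no compact support. Parts (ii) and (iii), together with Theorem 4, are our main results.

\step{Example.} Let $F=R(x,t)f_0(x)$, where the matrix $R$ satisfies $\det R(\cdot,t_0)\ne0$ on $\overline\Om$ and $\|\pa_t^kR(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\Lambda^k(k!)^\sigma$. Then $[f_0]\le C[f]$, and the second line of (1.7) follows.

\begin{theorem}[sharpness]
Let $A=B=0$ and $p=0$.

{\rm(i)} Let $\sigma>2$ and $t_0\in\{0,T\}$. There exist a divergence-free field $f\in C_0^\infty(\Om)$, $f\not\equiv0$, a real-valued $R\in C^\infty(\overline Q)$ with
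\[
R(\cdot,t_0)=1,\qquad |\pa_t^k\pa_x^\alpha R|\le C_\alpha^{k+1}(k!)^\sigma\quad\mbox{for all }k,\alpha,
\]
and a solution $v\in C^\infty(\overline Q)$ of (1.1) with $F=Rf$, such that $v(\cdot,t_0)=0$ in $\Om$ and $v=0$ near $\pa\Om\times[0,T]$.

{\rm(ii)} Let $t_0=0$. For all large $n$ there is a smooth solution with $F=f(x)$, $\dv f=0$, for which one can take $M=Cn^6$, while $D\le Ce^{-c\sqrt n}$ and $\|f\|_{L^2(\Om_0)}\ge c>0$.
\end{theorem}

In (i), conditions (1.6) and (1.7) hold and $D=0$, even for $\Gamma=\pa\Om$. By (ii), the rate in Theorem 3 (iii) cannot be better than a power of the logarithm.

\step{Remark 1.} Theorems 1 and 2 of \cite{ILY} also list $\pa_tv$ on the left-hand side, and the latter lists $\nabla p$. We leave these terms out, because they cannot be bounded by the quantities on the right. Indeed, for Serrin's solutions $v=a(t)\nabla h$, $p=-a'(t)h$ with $\Delta h=0$ and $A=B=F=0$, those quantities do not involve $a'$.
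\medskip

Theorems 1--4 are proved in Sections 2--5. Section 6 contains remarks, and Section 7 the proof of a lemma.

\section{Proof of Theorem 1}

We first construct weights. If $d$ is smooth and $\nabla d\ne0$ on $S$, then $\va=e^{\lambda d}+\mbox{const.}$ satisfies (1.4) for large $\lambda$, with $\mu=\lambda^2|\nabla d|^2e^{\lambda d}$. This follows from $\va''=e^{\lambda d}(\lambda^2\nabla d\otimes\nabla d+\lambda d'')$.

By the construction of Fursikov and Imanuvilov \cite{FI} (see \cite[Section 3]{ILY}), there is $d\in C^2(\overline\Om)$ without critical points which is positive on $\overline{\Om_0}$ and zero on $\pa\Om\setminus\Gamma$. We replace $d$ by a $C^1$-close smooth function, and take $S=\overline\Om$ and $\va=e^{\lambda d}-\max_{\overline\Om}e^{\lambda d}$. The minimum of $\va$ on $\overline{\Om_0}$ exceeds its maximum on $\pa\Om\setminus\Gamma$. Hence (1.5) and $\Om_0\subset\Om(\kappa)$ hold for suitable $0<\kappa<\gamma_0$.

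We write $\|u\|_s=\|e^{s\va}u\|_{L^2}$ for functions of $x$. In the next three lemmata the constants depend only on $\va$, $S$ and $\gamma$, and not on $\Om$.

\begin{lemma}
Let $u\in L^2(I;H^2(\Om))\cap H^1(I;L^2(\Om))$ vanish for $x\notin S$ and near $t=\tau\pm\delta$. Then, for $s\ge s_0/\delta$,
\[
s\|u(\cdot,\tau)\|_s^2+\int_{\Om\times I}(s|\nabla u|^2+s^3|u|^2)e^{2\Phi}
\le C\int_{\Om\times I}|\pa_tu-\Delta u|^2e^{2\Phi}+C\mathcal B,
\]
where $\mathcal B=s^3\int_{\pa\Om\times I}(|u|^2+|\nabla u|^2+|\pa_tu|^2)e^{2\Phi}$.
\end{lemma}

\begin{proof}
We may assume that $u$ is scalar and, by mollification, smooth in $t$. Note that
\[
|\pa_t\Phi|\le Cs^2/s_0,\qquad |\pa_t^2\Phi|\le Cs^3/s_0. \tag{2.1}
\]
For $W=e^\Phi u$ we have $e^\Phi(\pa_t-\Delta)u=P_1W+P_2W$, where
\[
P_1=-\Delta-s^2|\nabla\va|^2-\pa_t\Phi,\qquad P_2=\pa_t+2s\nabla\va\cdot\nabla+s\Delta\va .
\]
Integration by parts in $L^2(\Om\times I)$ gives
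\begin{align*}
2(P_1W,P_2W)&\equiv\int 4s\va''\nabla W\cdot\nabla W+(4s^3\va''\nabla\va\cdot\nabla\va+\pa_t^2\Phi-s\Delta^2\va)W^2,\\
s(P_1W,\mu W)&\equiv\int s\mu|\nabla W|^2-\bigl(s^3\mu|\nabla\va|^2+s\mu\pa_t\Phi+\tfrac s2\Delta\mu\bigr)W^2 .
\end{align*}
Here $\equiv$ means equality up to integrals over $\pa\Om\times I$. Their integrands are at most $C(|\nabla W||\pa_tW|+s|\nabla W|^2+s^3W^2)$, so they are bounded by $C\mathcal B$. We add the two identities and use (1.4), (2.1) and $s|(P_1W,\mu W)|\le\|P_1W\|^2+Cs^2\|W\|^2$. For large $s_0$ this gives
\[
\|P_2W\|^2+s\|\nabla W\|^2+s^3\|W\|^2\le C\mathcal R,\qquad \mathcal R:=\|P_1W+P_2W\|^2+\mathcal B .
\]
Hence $\|\pa_tW\|^2\le Cs\mathcal R$, and $\|W(\cdot,\tau)\|_{L^2(\Om)}^2\le2\|W\|\|\pa_tW\|\le C\mathcal R/s$. Returning to $u$, we obtain the lemma.
\end{proof}

The same computation without the variable $t$ proves the standard elliptic estimate.

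\begin{lemma}
If $u\in H^2(\Om)$ vanishes outside $S$ and $s\ge s_0$, then
\[
s\|\nabla u\|_s^2+s^3\|u\|_s^2\le C\|\Delta u\|_s^2+Cs^3\int_{\pa\Om}(|u|^2+|\nabla u|^2)e^{2s\va}.
\]
\end{lemma}

The next lemma, needed in Section 4, is a form of the estimate of Imanuvilov and Puel \cite{IP}. We derive it from Lemma 2 in the Appendix.

\begin{lemma}
If $h\in H^1(\R^3)^3$ is supported in $S$ and $s\ge s_0$, then
\[
\|\nabla h\|_s^2+s^2\|h\|_s^2\le Cs(\|\rot h\|_s^2+\|\dv h\|_s^2).
\]
\end{lemma}

Now we prove Theorem 1. Put $\gamma'=(\gamma+\gamma_0)/2$. Let $\chi$ be a smooth function of $\va$ with $0\le\chi\le1$, equal to $1$ where $\va\ge-\gamma$ and to $0$ where $\va\le-\gamma'$. By (1.5), $\chi$ vanishes near $\pa\Om\setminus\Gamma$ and on $\overline\Om\setminus S$. Since $\Delta v=-\rot z$,
\[
|\Delta(\chi v)|\le C|\nabla(\chi z)|+C|Yv|\mathbf 1_{\{\va\le-\gamma\}} .
\]
We apply Lemma 2 to the components of $\chi v$ and sum. For almost every $t$ we get
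\[
\|Yv\|_s^2\le C\|\nabla(\chi z)\|_s^2+Cs^2\beta(t), \tag{2.2}
\]
where $\beta(t)=\|Yv\|_{L^2(\Gamma)}^2+e^{-2\gamma s}\|Yv\|^2_{L^2(\Om)}$.

Choose $\vartheta\in C_0^\infty(I)$ with $0\le\vartheta\le1$, $|\vartheta'|\le C/\delta\le Cs$, and $\vartheta=1$ for $|t-\tau|\le\delta/2$. Wherever $\chi\vartheta\ne1$, we have $\Phi\le-\gamma s$. Thus $u=\chi\vartheta z$ satisfies
\[
|\pa_tu-\Delta u|\le\chi g+K_0|Yv|+Cs|Yv|\mathbf 1_{\{\Phi\le-\gamma s\}},\qquad \mathcal B\le Cs^5D(v;I)^2 .
\]
We apply Lemma 1 to the components of $u$. We then use (2.2), multiplied by $e^{2(\Phi-s\va)}$, for $|t-\tau|\le\delta/2$, and $\Phi\le-\gamma s$ for the other $t$. This gives the asserted inequality with the additional term $C\int_{\Om\times I}|Yv|^2e^{2\Phi}$ on the right. For large $s_0$ this term is absorbed. \hfill$\blacksquare$

\section{Proof of Theorem 2}

Theorem 2 is a special case of the following statement.

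\begin{proposition}
Fix an adapted weight and $\kappa\in(0,\gamma_0)$. Let a family $v$ satisfy (1.3) on $I=(t_1,t_2)$, and let
\[
\cD\ge D(v;I)+\|g\|_{L^2(\Om(\gamma_0)\times I)},\qquad \cM\ge\cD+\|Yv\|_{L^2(\Om\times I)} .
\]
Then, for $0<\ep<\min\{1,|I|\}$,
\[
\bigl\||Zv|+|\pa_tz|\bigr\|_{L^2(\Om(\kappa)\times(t_1+\ep,t_2))}\le e^{C/\ep}\cD^\theta\cM^{1-\theta},
\]
where $C>0$ and $\theta\in(0,1)$ depend only on the weight, $\kappa$ and $K_0$.
\end{proposition}

For the proof, fix $\gamma\in(\kappa,\gamma_0)$, take $\gamma',\chi$ from Section 2, and let $0<\eta\le\ep/3$.

\step{First Step.} Put $\delta=\eta/2$ and $s=s_0/\delta$. We apply Theorem 1 for each $\tau\in(t_1+\delta,t_2-\delta)$. On the left we keep only $x\in\Om(\kappa)$ and $|t-\tau|<\delta/\sqrt s$, where $\Phi\ge-\kappa s-4\gamma$. Integrating in $\tau$, we find
\[
\|Yv\|^2_{L^2(\Om(\kappa)\times(t_1+\eta,t_2-\eta))}\le Cs^5e^{2\kappa s}(\cD^2+e^{-2\gamma s}\cM^2).
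\]
Since $\kappa<\gamma$, there are $C,c>0$ such that
\[
\|Yv\|_{L^2(\Om(\kappa)\times(t_1+\eta,t_2-\eta))}\le C(e^{C/\eta}\cD+e^{-c/\eta}\cM). \tag{3.1}
\]
The same holds with $\gamma'$ in place of $\kappa$, with constants $C_1,c_1$.

\step{Second Step.} We extend (3.1) up to $t_2$. Let $s\ge s_0$ be free again, and put $u=\chi z$. Multiplication of $\pa_tu-\Delta u$ by $e^{2s\va}u$ gives
\[
\frac12\frac d{dt}\|u\|_s^2+\|\nabla u\|_s^2\le C(\|Yv\|_s+\|\chi g\|_s+s\|\nabla u\|_s)\|u\|_s+C\beta(t).
\]
By (2.2) and Young's inequality,
\[
\frac d{dt}\|u\|_s^2+c\|Yv\|_s^2\le C_2s^2\|u\|_s^2+Cs^2(\|\chi g\|_s^2+\beta(t)).
\]
We apply Gronwall's inequality from a time in $(t_2-2\eta,t_2-\eta)$ and average over that time. With (3.1) for $\Om(\gamma')$, this yields
\[
\|Yv\|^2_{L^2(\Om(\kappa)\times(t_2-\eta,t_2))}\le C(\eta^{-1}+s^2)e^{2\kappa s+2C_2s^2\eta}
\bigl(e^{2C_1/\eta}\cD^2+(e^{-2c_1/\eta}+e^{-2\gamma s})\cM^2\bigr).
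\]
Take $s=\nu/\eta$, where $\nu>0$ satisfies $\gamma\nu\le c_1$ and $2C_2\nu\le\gamma-\kappa$. The coefficient of $\cM^2$ is then at most $Cs^2e^{-(\gamma-\kappa)s}$. So (3.1) holds on $(t_1+\eta,t_2)$, with new constants, if $\eta\le\nu/s_0$. For larger $\eta$ it is trivial after increasing $C$. Again, $\kappa$ may be replaced by $\gamma'$.

\step{Third Step.} Let $u=\chi\vartheta z$, where $\vartheta=0$ for $t\le t_1+\eta$, $\vartheta=1$ for $t\ge t_1+2\eta$, and $|\vartheta'|\le C/\eta$. In $L^2(\Om\times I)$, integration by parts gives
\[
\|\pa_tu\|^2+\|\Delta u\|^2\le\|\pa_tu-\Delta u\|^2+2\int_{\Gamma\times I}|\pa_tu||\nabla u| .
\]
The right-hand side is at most $C\eta^{-2}\bigl(\cD^2+\|Yv\|^2_{L^2(\Om(\gamma')\times(t_1+\eta,t_2))}\bigr)$. Hence the norm in Proposition 1 is at most $C(e^{C/\eta}\cD+e^{-c/\eta}\cM)$ for all $\eta\le\ep/3$. We choose
\[
\frac1\eta=\frac3\ep+\frac1{C+c}\log\frac{\cM}{\cD},
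\]
or let $\eta\to0$ if $\cD=0$. The proposition follows with $\theta=c/(C+c)$. \hfill$\blacksquare$

\section{Proof of Theorem 3}

Fix an adapted weight and $0<\kappa<\gamma<\gamma_0$. After multiplying $K_0$ by an absolute constant, (1.7) also gives $|\pa_t^kK|\le K_0\Lambda^k(k!)^\sigma$.

\step{Section 4.1. Proof of Theorem 3 (i).}

We carry out the argument of \cite{BK,ILY} with an error term $E$ and with explicit dependence on $\delta$. Part (i) is the case $E=0$, $G=\rot F$.

\begin{proposition}
Let $I=(t_0-\delta,t_0+\delta)$ with $\delta\le1$. Let $v,z\in H^1(I;H^2(\Om))$, $G\in H^1(I;L^2(\Om))$, $E\in C^1(\overline I;L^2(\Om))$ and $f\in H^1(\Om)$ satisfy $\dv v=\dv f=0$ and
\[
\pa_tz-\Delta z+KYv=G+E,\qquad G(\cdot,t_0)=\rot f,
\]
\[
|K|+|\pa_tK|\le K_1,\qquad |\pa_tG|\le K_1[f].
\]
Let
\begin{align*}
\cD&\ge D(v;I)+D(\pa_tv;I)+\|Zv(\cdot,t_0)\|_{L^2(\Om(\gamma))}+\|f\|_\Gamma+\|E\|_{C^1(\overline I;L^2(\Om(\gamma)))},\\
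\cM&\ge\cD+\|Yv\|_{H^1(I;L^2(\Om))}+\|f\|_{H^1(\Om)}+\|E\|_{C^1(\overline I;L^2(\Om))}.
\end{align*}
Then $\|f\|_{H^1(\Om(\kappa))}\le e^{C/\delta}\cD^{\theta_2}\cM^{1-\theta_2}$ with $\theta_2=(\gamma-\kappa)/(2\gamma)$. Here $C$ depends only on the weight, $\kappa,\gamma,K_1$.
\end{proposition}

\begin{proof}
The family $(v,\pa_tv)$ satisfies (1.3) with $g=C[f]+|E|+|\pa_tE|$ and a constant depending on $K_1$. Put $X=\cD^2+e^{-2\gamma s}\cM^2$. Since $\int_Ie^{2(\Phi-s\va)}dt\le Cs^{-1/2}$,
\[
\int_{\Om\times I}g^2e^{2\Phi}\le Cs^{-1/2}\|[f]\|_s^2+CX .
\]
At $t=t_0$ we have $\rot f=\pa_tz-\Delta z+KYv-E$. Therefore Theorem 1 gives
\[
s\int_{\Om(\gamma)}|\rot f|^2e^{2s\va}dx\le Cs^{-1/2}\|[f]\|_s^2+Cs^5X. \tag{4.1}
\]
Take $\tilde f$ with $\tilde f=f$ on $\Gamma$ and $\|\tilde f\|_{H^1(\Om)}\le\cD$. Lemma 3, applied to the zero extension of $\chi(f-\tilde f)\in H_0^1(\Om)$, gives
\[
\|[f]\|_s^2\le Cs\int_{\Om(\gamma)}|\rot f|^2e^{2s\va}dx+CsX .
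\]
With (4.1), we obtain $\|[f]\|_s^2\le Cs^5X$ for $s\ge s_1/\delta$, if $s_1$ is large. Thus
\[
\|f\|_{H^1(\Om(\kappa))}\le Ce^{(\kappa+\gamma)s/2}(\cD+e^{-\gamma s}\cM).
\]
Take $s=s_1/\delta+\gamma^{-1}\log(\cM/\cD)$, or let $s\to\infty$ if $\cD=0$.
\end{proof}

\step{Section 4.2. Proof of Theorem 3 (ii), (iii) for $\sigma<2$.}

Now $v$ exists on only one side of $t_0$, and it has only one time derivative. We shall show that, nevertheless, on an interval of length $1/N$ near $t_0$ it is very close to a polynomial in $t$ of degree less than $N$. This polynomial is an approximate solution on {\it both} sides of $t_0$, so Proposition 2 applies to it.

\begin{proposition}
Let $t_0\in\{0,T\}$. Assume (1.1), (1.6), (1.7) for all $k$, and
\[
D+\|Zv\|_{H^1(0,T;L^2(\Om))}+\|Yv\|_{H^1(0,T;L^2(\Gamma))}+\|f\|_{H^1(\Om)}\le1. \tag{4.2}
\]
There is $\rho\in(0,\frac12]$, depending only on the weight, $\kappa$, $K_0$ and $\max\{1,\Lambda\}$, with the following property. If $\sigma<2$, or if $\sigma=2$ and $\Lambda\le\rho$, then
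\[
\|f\|_{H^1(\Om(\kappa))}\le
\begin{cases}CD^\theta,&t_0=T,\\ C\ell_1(1/D)^{-\theta},&t_0=0.\end{cases}
\]
The constants $C,\theta$ depend only on the same quantities and on $T,\sigma$.
\end{proposition}

By homogeneity and the trace theorem, this implies (ii) and (iii) for $\sigma<2$.

The proof uses three facts about functions $u$ of $t$ with values in a Hilbert space. Put $\delta_hu(t)=u(t)-u(t-h)$.

First, let $u$ be continuous on a compact interval $J$. Let $\Pi u$ be the polynomial of degree less than $N$ which interpolates $u$ at $N\ge2$ equidistant nodes, including both ends of $J$. Whitney's inequality, with the constant of Gilewicz, Kryakin and Shevchuk \cite{GKS}, states that
\[
\sup_J\|u-\Pi u\|\le3\sup\{\|\delta_h^Nu(t)\|;\ h>0,\ t,\,t-Nh\in J\}. \tag{4.3}
\]
In particular $\sup_J\|\Pi u\|\le C^N\sup_J\|u\|$.

Second, let $u$ be a polynomial of degree at most $2N$, and let $J\subset[t_0-\frac2N,t_0+\frac2N]$ have length at least $\frac1{2N}$. The inequalities of Chebyshev and Markov give
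\[
\|u(t)\|+\|u'(t)\|+\|u''(t)\|\le C^N\sup_J\|u\|,\qquad|t-t_0|\le2/N. \tag{4.4}
\]
Both facts reduce to the scalar case by taking inner products with unit vectors.

Third, if $|J|\ge\frac1{2N}$, then
\[
\sup_J\|u\|^2\le CN\|u\|_{L^2(J)}\|u\|_{H^1(J)}. \tag{4.5}
\]

We prove Proposition 3. The number $\rho\in(0,\frac12]$ is fixed in the Third Step. Until then, {\it $C$ depends only on the weight, $\kappa,\gamma,K_0$ and $\max\{1,\Lambda\}$, and not on $N$ or $\rho$.} Choose $N_0\ge\max\{3,2/T\}$ such that $\Lambda N^{\sigma-2}\le\rho$ for $N\ge N_0$. For such $N$,
\[
\Lambda^k(k!)^\sigma\le k!\,(\rho N)^k,\qquad0\le k\le N. \tag{4.6}
\]
Let $J_N=[\alpha,\alpha+\frac1N]$, where $\alpha=T-\frac1N$ if $t_0=T$, and $\alpha=\frac1N$ if $t_0=0$. Let $w_N=\Pi v$ be the interpolant on $J_N$, and $z_N=\rot w_N$. Note that $\dv w_N=0$.

\step{First Step.} We claim that, for some $\theta_1\in(0,\frac12)$ independent of $N$ and $\rho$,
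\[
\sup_{J_N}\|Z(v-w_N)\|_{L^2(\Om(\gamma))}\le C^N\ep_N,\qquad\ep_N:=(\rho^N+D)^{\theta_1}. \tag{4.7}
\]
Let $0<h\le N^{-2}$. On $I=(\alpha+Nh-\frac1N,\alpha+\frac1N)$, an interval of length at least $1/N$, we define the family
\[
v^j=(2\rho)^{-j}\delta_h^jv,\qquad j=0,\dots,N .
\]
It involves only values of $v$ at times in $(0,T)$. The discrete Leibniz rule reads
\[
\delta_h^j(KYv)(t)=\sum_{k=0}^j\binom jk(\delta_h^kK)(t-(j-k)h)\,Y\delta_h^{j-k}v(t).
\]
By (4.6) and $\binom jk\le N^k/k!$, we have $\binom jk|\delta_h^kK|\le K_0(\rho N^2h)^k\le K_0\rho^k$. Similarly $|\delta_h^j\rot F|\le K_0\rho^j[f]$. Hence (1.2) gives
\[
|(\pa_t-\Delta)\rot v^j|\le K_0\sum_{k=0}^j2^{-k}|Yv^{j-k}|+2^{-j}K_0[f].
\]
By Young's inequality for sequences, the family satisfies (1.3) with the constant $2K_0$ and $g=2K_0[f]$, whatever $N$ is.

We apply Proposition 1 with $\gamma$ in place of $\kappa$ and $\ep=\frac1{2N}$. By (4.2), we can take $\cD=C(1+\rho^{-N}D)$ and $\cM=C'\rho^{-N}$. Keeping only the member $v^N$, we see that the norm of $Z\delta_h^Nv$ in $L^2\bigl(\Om(\gamma)\times(\alpha+Nh-\frac1{2N},\alpha+\frac1N)\bigr)$ is at most
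\[
(2\rho)^NC^N(1+\rho^{-N}D)^\theta\rho^{-N(1-\theta)}=(2C)^N(\rho^N+D)^\theta .
\]
Its $H^1$-norm in $t$ is at most $2^N$. Now (4.5) and (4.3) give (4.7) with $\theta_1=\theta/2$.

From (4.2), (4.5) and the bound for $\Pi$, we also have
\[
\sup_{J_N}\bigl(\|Zv\|_{L^2(\Om)}+\|Zw_N\|_{L^2(\Om)}\bigr)\le C^N,\qquad
\sup_{J_N}\|Yw_N\|_{L^2(\Gamma)}\le C^ND^{1/2}. \tag{4.8}
\]
Note that $\rho^N$, $D$ and $D^{1/2}$ are all at most $\ep_N$.

\step{Second Step.} Let $K_N$ and $G_N$ be the Taylor polynomials of degree $N-1$ of $K$ and $\rot F$ at $t=t_0$. By (4.6),
\[
|K-K_N|\le K_0(2\rho)^N,\qquad|\rot F-G_N|\le K_0(2\rho)^N[f]\quad\mbox{on }J_N. \tag{4.9}
\]
On $I_N=(t_0-\frac1N,t_0+\frac1N)$ we have $|K_N|\le2K_0$. Since $k!\le N^{k-1}$ for $1\le k\le N$, we also have there
\[
|\pa_tK_N|\le K_0\sum_{k=1}^{N-1}k\Lambda^k(k!)^{\sigma-1}N^{1-k}\le K_0\Lambda\sum_{k\ge1}k\rho^{k-1}\le4K_0\Lambda .
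\]
In the same way $|\pa_tG_N|\le4K_0\Lambda[f]$. Moreover $G_N(\cdot,t_0)=\rot f$.

The error $E_N=\pa_tz_N-\Delta z_N+K_NYw_N-G_N$ is a polynomial in $t$ of degree at most $2N-2$. On $J_N$, (1.2) shows that
\[
E_N=(\pa_t-\Delta)(z_N-z)+KY(w_N-v)+(K_N-K)Yw_N+\rot F-G_N .
\]
By (4.7)--(4.9), the polynomial $\int_\alpha^tE_N$ is bounded on $J_N$ by $C^N\ep_N$ in $L^2(\Om(\gamma))$, and by $C^N$ in $L^2(\Om)$. We apply (4.4) to it and to $Yw_N$:
\begin{align*}
\|E_N\|_{C^1(\overline{I_N};L^2(\Om(\gamma)))}+D(w_N;I_N)+D(\pa_tw_N;I_N)&\le C^N\ep_N,\\
\|E_N\|_{C^1(\overline{I_N};L^2(\Om))}+\|Yw_N\|_{H^1(I_N;L^2(\Om))}&\le C^N .
\end{align*}
Put $a_N=\|Zw_N(\cdot,t_0)\|_{L^2(\Om(\gamma))}$, which is at most $C^N$ by (4.4) and (4.8). Proposition 2 for $w_N$ with $\delta=1/N$ yields
\[
\|f\|_{H^1(\Om(\kappa))}\le C^N(\ep_N+a_N)^{\theta_2},\qquad N\ge N_0. \tag{4.10}
\]

\step{Third Step.} Put $\theta_3=\theta_1\theta_2$. By (4.2) it suffices to treat small $D$. We may assume $D>0$, because the estimates remain true when $D$ is replaced by a larger number not exceeding $1$.

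{\bf Case 1: $t_0=T$.} The point $T$ is a node, so $a_N\le D$. Thus (4.10) gives
\[
\|f\|_{H^1(\Om(\kappa))}\le(C\rho^{\theta_3})^N+C^ND^{\theta_3}.
\]
Fix $\rho$ with $C\rho^{\theta_3}\le e^{-1}$. The choice $N=\lfloor c\log(1/D)\rfloor$ with small $c>0$ gives the H\"older estimate.

{\bf Case 2: $t_0=0$.} For $n\ge N_0$, the interval $J_n\cap J_{n+1}$ has length at least $\frac1{2n}$. Hence (4.7) and (4.4) give
\[
\|Z(w_{n+1}-w_n)(\cdot,t)\|_{L^2(\Om(\gamma))}\le C^n\ep_n,\qquad|t|\le2/n .
\]
Let $m\ge N$. Since $1/m$ is a node of $J_m$,
\[
w_N(0)=\bigl(w_N(0)-w_N(\tfrac1m)\bigr)-\sum_{n=N}^{m-1}(w_{n+1}-w_n)(\tfrac1m)+v(\tfrac1m).
\]
We estimate the first term by (4.4) and (4.8). For the last, (4.2) gives $\|Zv(\cdot,\frac1m)\|_{L^2(\Om)}\le D+m^{-1/2}$. Thus
\[
a_N\le \frac{C^N}m+\sum_{n=N}^{m-1}C^n(\rho^{n\theta_1}+D^{\theta_1})+D+m^{-1/2}.
\]
We require $C\rho^{\theta_1}\le\frac12$, so that the geometric series converges. Then (4.10) gives, with a larger $C$,
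\[
\|f\|_{H^1(\Om(\kappa))}\le(C\rho^{\theta_3})^N+C^Nm^{-\theta_2/2}+C^mD^{\theta_3},\qquad m\ge N\ge N_0 .
\]
Fix $\rho$ so that also $C\rho^{\theta_3}\le e^{-1}$. Take $m=\lfloor c\log(1/D)\rfloor$ and $N=\lfloor c\log m\rfloor$ with small $c>0$. Each of the three terms is then bounded by a constant times a negative power of $m$. This proves Proposition 3. \hfill$\blacksquare$

\step{Section 4.3. Proof of Theorem 3 (ii), (iii) for $\sigma=2$.}

We make $\Lambda$ small by scaling, and then proceed through small balls. Normalize $M=1$. We call a quantity {\it small} if it is at most $CD^\theta$ when $t_0=T$, or at most $C\ell_n(1/D)^{-\theta}$ when $t_0=0$, with constants as in Theorem 3. Finite sums of small quantities are small. If $X$ is small, so is $X^\theta$, and so is $\ell_1(1/X)^{-\theta}$ when $t_0=0$.

An open set $V\subset\R^3$ is {\it good} if, for some interval $I\subset(0,T)$ which has $t_0$ as an endpoint and is independent of the solution, the quantity
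\[
\|f\|_{H^1(V\cap\Om)}+\bigl\||Yv|+|\pa_tz|\bigr\|_{L^2((V\cap\Om)\times I)} \tag{4.11}
\]
is small. Finite unions of good sets are good. By compactness of $\overline{\Om_0}$, it suffices to cover $\Om\cup\Gamma$ by good sets.

\step{First Step.} Let $B_r(y)$ denote the open ball. Fix the weight with $\va=e^{-\lambda|x|}-e^{-\lambda}$ for $|x|\ge1$ and $S=\{1\le|x|\le5\}$. Let $-\gamma_0$ and $-\kappa$ be the values of $\va$ at $|x|=5$ and $|x|=4$. Let $\rho$ be given by Proposition 3 for this weight and $\max\{1,\Lambda\}=1$. Put $r_0=\min\{1,\sqrt{\rho/\Lambda}\}$.

Let $r\le r_0$, let $\Om'\subset\Om$ be a smooth domain disjoint from $B_r(y)$, and put $\Gamma'=\pa\Om'\cap B_{6r}(y)$. After the substitution $x=y+r\tilde x$, $t=r^2\tilde t$, our weight is adapted to $(\Om',\Gamma')$. The system (1.1) keeps its form, with $rA,rB,r^2F$ in place of $A,B,F$. Condition (1.7) holds with the same $K_0$ and with $r^2\Lambda\le\rho$ in place of $\Lambda$.

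Let $I$ be an interval with endpoint $t_0$. Suppose that the data $D'$ formed with $(\Om',\Gamma',I)$ are small, and that the corresponding left-hand side of (4.2) is bounded by a constant. By Proposition 3, $\|f\|_{H^1(\Om'\cap B_{4r}(y))}$ is small.

Next we use Proposition 1 with $g=K_0[f]$, taking for $-\gamma_0$ and $-\kappa$ the values of $\va$ at $|x|=4$ and $|x|=3$. It bounds $Yv$ and $\pa_tz$ in $L^2$ over $\Om'\cap B_{3r}(y)$ by $e^{C/\ep}X$ with $X$ small, except on an initial part of $I$ of length $\ep$. If $t_0=T$, we fix $\ep$ and shorten $I$. If $t_0=0$, the omitted part contributes at most $C\sqrt\ep$, because $Zv$ and, by (1.2), $\pa_tz$ are bounded in $L^\infty(0,T;L^2(\Om))$. Optimizing in $\ep$, we get the bound $C\ell_1(1/X)^{-1/2}$. In both cases $\Om'\cap B_{3r}(y)$ is good.

\step{Second Step.} For $x\in\Gamma$, take an exterior tangent ball $B_r(y)$ at $x$ so small that $r\le r_0$ and $\pa\Om\cap B_{6r}(y)\subset\Gamma$. The First Step with $\Om'=\Om$ shows that the neighborhood $B_{3r}(y)$ of $x$ is good.

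Hence the union $\mathcal O$ of all good subsets of $\Om$ is non-empty. Suppose $\mathcal O\ne\Om$. Then $\pa\mathcal O$ meets $\Om$. So there is $y\in\mathcal O$ for which $l=\operatorname{dist}(y,\pa\mathcal O)$ satisfies $l\le r_0$ and $B_{4l}(y)\subset\Om$. By compactness, $B_{2l/3}(y)$ is good. By Fubini's theorem, there is $r\in(l/2,2l/3)$ such that $Yv$ and $\pa_tz$ are small in $L^2(\pa B_r(y)\times I)$.

Put $\Om'=\Om\setminus\overline{B_r(y)}$, so that $\Gamma'=\pa B_r(y)$. Since $\|f\|_{\Gamma'}\le C\|f\|_{H^1(B_r(y))}$, the data $D'$ are small. The trace theorem gives (4.2) up to a constant. The radius $r$ depends on the solution, but all constants are uniform for $r\in(l/2,2l/3)$. The First Step and the goodness of $B_{2l/3}(y)$ show that $B_{3l/2}(y)$ is good, which contradicts the definition of $l$. Thus $\mathcal O=\Om$, and Theorem 3 is proved. \hfill$\blacksquare$

\section{Proof of Theorem 4}

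\step{Section 5.1. Proof of Theorem 4 (i).}

By translation and parabolic dilation, it suffices to construct, for arbitrary $T$, an example on $\R^3\times[0,T]$ with $v$ and $f$ supported in $|x|\le1$. If $t_0=T$, we replace $t$ by $T-t$. We put
\[
(\iota,\zeta)=(1,\,1+3i)\ \mbox{ if }t_0=0,\qquad(\iota,\zeta)=(i,\,1)\ \mbox{ if }t_0=T .
\]
In both cases we must solve $\iota^2\pa_tv-\Delta v=Rf$ with $v(\cdot,0)=0$ and $R(\cdot,0)=1$.

Fix an integer $a\ge1$ with $2+2/a\le\sigma$, and let
\[
g(y)=\exp(-\zeta y^{-a}),\qquad P=\iota^2\pa_t-\pa_y^2 .
\]
We work on $0<y\le y_0$, with small $y_0<1$. Note that $|g(y)|=e^{-y^{-a}}$.

Let $\mathcal N$ be the space of smooth functions $h$ on $(0,y_0]\times[0,T]$ which vanish to infinite order at $t=0$ and satisfy, for some $\nu>0$,
\[
|\pa_t^k\pa_y^jh|\le C_j^{k+1}(k!)^\sigma e^{-(1+\nu)y^{-a}}\quad\mbox{for all }j,k\ge0 .
\]
This space is stable under $\pa_t$ and $\pa_y$. It is also stable under multiplication by functions of $y$ each of whose derivatives grows at most like a power of $1/y$.

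\step{First Step.} We construct $W$, flat at $y=0$, with $W(\cdot,0)=g$ and $PW\in\mathcal N$. The idea is to cut off the heat integral at complex points where $g$ is much smaller than at $y$.

Let $c_\pm=\ep(\pm2+i)$. In both cases $\re(\zeta\iota c_\pm)<0$ and $\re\zeta=1$. So we can fix a small $\ep>0$ and $\nu>0$ such that
\[
\re\bigl(\zeta(1+\iota c_\pm)^{-a}\bigr)\ge1+3\nu,\qquad
\re\bigl(\zeta(1+w)^{-a}\bigr)\ge\tfrac12\ \mbox{ for }|w|\le4\ep. \tag{5.1}
\]
With $H(\xi,t)=(4\pi t)^{-1/2}e^{-\xi^2/(4t)}$, we define
\[
W_n(y,t)=\int_{c_-y}^{c_+y}H(\xi,t)\,g^{(n)}(y+\iota\xi)\,d\xi,\qquad W=W_0,
\]
where the path consists of the two segments through $0$. Since $\re c_\pm^2>0$, we have $|H|\le Ct^{-1/2}e^{-c|\xi|^2/t}\le C/|\xi|$ in small sectors around these segments. Hence $\int|H||d\xi|\le C$, and $W_n\to g^{(n)}$ locally uniformly as $t\downarrow0$. Cauchy's estimates and (5.1) give, for $\xi$ on the path,
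\[
|\pa_\xi^lH(c_\pm y,t)|\le l!\,(C/y)^{l+1},\qquad|g^{(n)}(y+\iota\xi)|\le n!\,(C/y)^ne^{-y^{-a}/2}. \tag{5.2}
\]

Consider the endpoint terms
\[
b^\pm_{l,n}(y,t)=\pa_\xi^lH(c_\pm y,t)\,g^{(n)}((1+\iota c_\pm)y).
\]
They vanish to infinite order at $t=0$ and satisfy
\[
\pa_tb^\pm_{l,n}=b^\pm_{l+2,n},\qquad\pa_yb^\pm_{l,n}=c_\pm b^\pm_{l+1,n}+(1+\iota c_\pm)b^\pm_{l,n+1}. \tag{5.3}
\]
By (5.1), $|g^{(n)}((1+\iota c_\pm)y)|\le C_ny^{-n(a+1)}e^{-(1+3\nu)y^{-a}}$. Together with (5.2), this gives
\[
|\pa_t^kb^\pm_{l,n}|\le C_{l,n}^{k+1}(k!)^2\,y^{-2k}e^{-(1+2\nu)y^{-a}} .
\]
Since $y^{-2k}e^{-\nu y^{-a}}\le C^k(k!)^{2/a}$, every $b^\pm_{l,n}$ belongs to $\mathcal N$.

Differentiating $W_n$, and using $\pa_tH=\pa_\xi^2H$ with two integrations by parts, we find
\[
\begin{aligned}
\pa_yW_n&=W_{n+1}+c_+b^+_{0,n}-c_-b^-_{0,n},\\
\pa_tW_n&=\iota^2W_{n+2}+b^+_{1,n}-b^-_{1,n}-\iota(b^+_{0,n+1}-b^-_{0,n+1}).
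\end{aligned} \tag{5.4}
\]
Thus $W$ is smooth up to $t=0$, and $W(\cdot,0)=g$. Since $\iota^4=1$, the term $W_2$ cancels in $PW$, and so $PW\in\mathcal N$.

By (5.3) and (5.4), $\pa_t^k\pa_y^jW$ equals $\iota^{2k}W_{2k+j}$ plus at most $C_j(k+1)$ endpoint terms with $l+n=2k+j-1$ and coefficients bounded by $C_j$. Therefore (5.2) gives
\[
|\pa_t^k\pa_y^jW|\le C_j^{k+1}(k!)^2y^{-2k-j}e^{-y^{-a}/2}. \tag{5.5}
\]

\step{Second Step.} Let $r=1-y$ and
\[
\mathcal L=\iota^2\pa_t-\pa_r^2-\frac4r\pa_r,\qquad\mathcal Tw=\frac1r\pa_r\Bigl(\frac wr\Bigr).
\]
A direct computation gives $\mathcal L\mathcal T=\mathcal TP$. Hence $u_1=\mathcal T\re(W-g)$ satisfies
\[
u_1(\cdot,0)=0,\qquad\mathcal Lu_1=q+h_1,\qquad q=\mathcal T\re g'',\quad h_1=\mathcal T\re PW\in\mathcal N .
\]
We have $q=-\re(r^{-2}g'''+r^{-3}g'')=\re(b(y)y^{-3a-3}g)$, where $b$ is smooth on $[0,1)$ and $b(0)=-(a\zeta)^3\ne0$. For small $y_0$ we can therefore write
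\[
q=m\cos\Theta,\qquad m=|b|\,y^{-3a-3}e^{-y^{-a}},\qquad\Theta=\arg b-y^{-a}\operatorname{Im}\zeta .
\]
We now modify $u_1$ so that the error is divisible by $\cos\Theta$.

If $t_0=T$, then $\cos\Theta=-1$, and we take $u=u_1$ and $h_2=-h_1$.

If $t_0=0$, then $\Theta'\sim3ay^{-a-1}$ does not vanish for small $y_0$. We take
\[
u=u_1+\frac{h_1}{2\Theta'^2}\cos^2\Theta .
\]
Both $\cos^2\Theta$ and its first derivative contain the factor $\cos\Theta$, while
\[
(\cos^2\Theta)''=2\Theta'^2-(4\Theta'^2\cos\Theta+2\Theta''\sin\Theta)\cos\Theta .
\]
Therefore $\mathcal L(u-u_1)=-h_1+h_2\cos\Theta$ with $h_2\in\mathcal N$.

In both cases,
\[
\mathcal Lu=Rq,\qquad R=1+h_2/m,\qquad u(\cdot,0)=0,\quad R(\cdot,0)=1 .
\]
By the definition of $\mathcal N$, there is $\nu'>0$ such that
\[
|\pa_t^k\pa_r^j(R-1)|\le C_j^{k+1}(k!)^\sigma e^{-\nu'y^{-a}} .
\]
By this and (5.5), the functions $u$, $q$ and $R-1$ extend smoothly by zero to $r\ge1$.

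\step{Third Step.} Choose an interval $[r_1,r_2]\subset(1-y_0,1)$ on which $q\ne0$. Changing the signs of $u$ and $q$ if necessary, we assume $q>0$ there. Let $\psi(r)$ be smooth with $0\le\psi\le1$, equal to $0$ for $r\le r_1$ and to $1$ near $[r_2,\infty)$. For all $r\ge0$ we put
\[
\tilde u=\psi u+(1-\psi)\iota^2t,\qquad\tilde q=\psi q+1-\psi .
\]
Then $\tilde u(\cdot,0)=0$, and so $\mathcal L\tilde u(\cdot,0)=\iota^2\pa_t\tilde u(\cdot,0)=\tilde q$. Moreover $\tilde q>0$ on $[0,r_2]$. On this interval we redefine $R=\mathcal L\tilde u/\tilde q$. The new $R$ agrees with the old one near $r_2$. It equals $1$ for $r\le r_1$ and for $t=0$, and it satisfies the Gevrey bounds by (5.5) and $h_1\in\mathcal N$.

Finally, with $x^\perp=(-x_2,x_1,0)^T$, let
\[
v(x,t)=\tilde u(|x|,t)\,x^\perp,\qquad f(x)=\tilde q(|x|)\,x^\perp .
\]
These fields are smooth, divergence-free and supported in $|x|\le1$, and $f=x^\perp$ near the origin. They satisfy $v(\cdot,0)=0$ and
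\[
\iota^2\pa_tv-\Delta v=(\mathcal L\tilde u)\,x^\perp=R(|x|,t)f .
\]
This proves (i). \hfill$\blacksquare$

\step{Section 5.2. Proof of Theorem 4 (ii).}

Take a non-zero real $\psi\in C_0^\infty(\Om_0)$ of Gevrey order $2$, so that $|\widehat\psi(\xi)|\le Ce^{-c|\xi|^{1/2}}$. With the heat semigroup of $\R^3$, put
\[
g_n=\rot\,(0,0,\psi\cos nx_1)^T,\qquad v=g_n-e^{t\Delta}g_n,\qquad f=-\Delta g_n .
\]
Then (1.1) holds with $F=f$, and $v(\cdot,0)=0$, $\|f\|_\Gamma=0$. Since $\|g_n\|_{H^5}\le Cn^6$, we can take $M=Cn^6$. Also $\|f\|_{L^2(\Om_0)}\ge c$ for large $n$.

It remains to bound the derivatives of $e^{t\Delta}g_n$ on $\Gamma$. For $t\le1/n$ they are $O(e^{-cn})$, because $\Gamma$ has positive distance from the support of $\psi$. For $t\ge1/n$ they are bounded by integrals $C\int|\xi|^je^{-|\xi|^2/n}|\widehat{g_n}|\,d\xi$. Splitting at $|\xi|=n/2$, we see that these are $O(e^{-c\sqrt n})$. Hence $D\le Ce^{-c\sqrt n}$. \hfill$\blacksquare$

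\section{Concluding Remarks}

\step{6.1. Determination of $\rot F$.} Suppose that (1.7) holds with $|\rot f|$ in place of $[f]$. Then we can absorb directly in (4.1), and Lemma 3 is not needed. The proof of Theorem 3 gives the same estimates for $\|\rot f\|_{L^2(\Om_0)}$, without the assumption $\dv f=0$ and without $\|f\|_\Gamma$ in the data. This extends \cite[Theorem 3 (i)]{ILY} to $t_0=0$ and $t_0=T$.

\step{6.2. The heat equation.} In Theorem 4 (i), $R$ is scalar and $p=0$. The first component of $v$ is therefore a counterexample for $\pa_tu-\Delta u=R(x,t)f(x)$. After shortening the time interval around $t_0$, we also have $R\ge\frac12$ everywhere. Isakov \cite{Is} gave an example of non-uniqueness for the final overdetermination with only a Dirichlet condition on the lateral boundary. In our example all lateral Cauchy data vanish.

\step{6.3. Open questions.} We do not know whether $n=1$ is possible in Theorem 3 (iii) when $\sigma=2$ and $\Lambda$ is large. Also, Theorem 4 does not settle the inverse coefficient problem at $t_0=0$, where $R$ must itself solve a parabolic equation.

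\section{Appendix. Derivation of Lemma 3 from Lemma 2}

Let $U$ be a bounded open neighborhood of $S$ such that (1.4) holds on $\overline U$. Put $X=\|\rot h\|_s+\|\dv h\|_s$. For a large constant $L$, let $h_1\in H_0^1(U)$ solve
\[
-\Delta h_1+L^2s^2h_1=-\Delta h=\rot\rot h-\nabla\dv h .
\]
Testing with $e^{2s\va}h_1$, we get
\[
\|\nabla h_1\|_s^2+L^2s^2\|h_1\|_s^2\le Cs\|h_1\|_s\|\nabla h_1\|_s+CX(\|\nabla h_1\|_s+s\|h_1\|_s).
\]
For large $L$ this gives $\|\nabla h_1\|_s+s\|h_1\|_s\le CX$.

Let $\psi\in C_0^\infty(U)$ equal $1$ near $S$, and put $h_2=h-\psi h_1$. Then
\[
\Delta h_2=-L^2s^2\psi h_1-2(\nabla\psi\cdot\nabla)h_1-(\Delta\psi)h_1 .
\]
So $h_2$ is an $H^2$-function with compact support in $U$, and $\|\Delta h_2\|_s\le CsX$. Lemma 2, on a large ball and with $\overline U$ in place of $S$, gives $\|\nabla h_2\|_s^2+s^2\|h_2\|_s^2\le CsX^2$. Since $h=h_2+\psi h_1$, Lemma 3 follows. \hfill$\blacksquare$

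\end{document}
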